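\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\sG}{\mathsf G}
\newcommand{\sU}{\mathsf U}
\newcommand{\sW}{\mathsf W}
\newcommand{\be}{\boldsymbol\epsilon}

\begin{document}
\title{Relaxation Rates of Trapped Solitons:\\ General Data and a Fermi Golden Rule of Finite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We study the return to equilibrium of a soliton trapped by a potential in the nonlinear Schr\"odinger equation in dimensions $d\ge3$. Neither the potential nor the data need be symmetric, and the internal frequencies may be multiple or resonant with one another. In place of the Fermi Golden Rule we assume only that the emitted radiation is bounded below by some power $|z|^{M+1}$ of the amplitude $z$ of the oscillations. We prove that the soliton is then asymptotically stable and that $|z(t)|\le Ct^{-1/(2M)}$ for localized data. We give matching lower bounds in two general situations.

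For spherically symmetric wells, and for rationally independent frequencies, the condition is also necessary. Away from threshold resonances, the soliton relaxes at a polynomial rate if and only if the Fermi Golden Rule holds at some finite order.

\section{Introduction}
We consider the equation
\begin{equation}\label{NLS}
i\partial_t\psi=-\Delta\psi+V\psi-f(|\psi|^2)\psi,\qquad x\in\R^d,\quad d\ge3,
\end{equation}
which describes, for instance, a condensate in a trap. A well of $V$ can hold a stable solitary wave $e^{i\lambda t}\phi^\lambda$, called a \emph{trapped soliton}. When displaced, it oscillates. The oscillations are described by the amplitudes $z\in\C^n$ of the internal modes, whose frequencies $\epsilon_1\le\dots\le\epsilon_n$ lie below the edge $\lambda$ of the continuous spectrum. They are damped because the nonlinearity creates harmonics above that edge, and these radiate. Let $N$ be defined by $N\epsilon_1<\lambda<(N+1)\epsilon_1$.

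Gang and Sigal \cite{GS} proved that $|z(t)|\le Ct^{-1/(2N)}$ in a slowly varying well. For $d\ge3$ they took $V$ spherically symmetric and the data invariant under permutations of the coordinates, so that a single mode is excited. They also assumed the Fermi Golden Rule, which says that the harmonic $N+1$ does radiate. They asked for an extension to general data and potentials, and they expected that a nonzero damping coefficient of any higher order would suffice.

We obtain both extensions and a converse. We attach to the soliton polynomials $\cF_\tau(\lambda,z)$, computed by a finite recursion, which give the far field radiated at frequency $\tau$. Our condition (FGR$_M$) holds, in particular, if $\sum_\tau\|\cF_\tau\|\ge c|z|^{M+1}$. The results are as follows.
\begin{itemize}
\item (FGR$_M$), for any $M$, implies asymptotic stability for data in $H^1$, and the rate $t^{-1/(2M)}$ if also $x\psi_0\in L^2$ (Theorem \ref{T1}).
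\item The rate is attained if the radiation has exact order $M+1$, or if the usual Fermi Golden Rule holds and the frequencies are non-resonant (Theorem \ref{T2}).
\item For spherical wells, and for rationally independent frequencies, a uniform polynomial rate implies (FGR$_M$) for some $M$ (Theorem \ref{T3}).
\item In a spherical well the rate of \cite{GS} holds for all data exactly when one specific coefficient is nonzero (Corollary \ref{C}).
\end{itemize}

The damping mechanism goes back to \cite{Si,BP,SW}. Asymptotic stability in $H^1$, without rates, is proved in \cite{CMi,Cu2,CMa}. The last two papers allow many modes and explain the sign of the damping by the Hamiltonian structure, as does \cite{BC}. They assume the Fermi Golden Rule at the first resonances, together with non-resonance conditions among the $\epsilon_j$. For several modes of \eqref{NLS}, rates were obtained when $N=1$: see \cite{GW} for degenerate modes and \cite{G} for small solitons with resonant modes. The closest result for general $N$ is \cite{LLY}. It gives sharp rates for small solutions of the cubic Klein--Gordon equation, again under non-resonance conditions and the rule at the first resonances. A scalar field model in which the leading coefficient vanishes is studied formally and numerically in \cite{IM}.

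Our expansion is a version of the refined profile of \cite{CMa}. The treatment of the time-dependent phase follows an idea of Beceanu \cite{Be}, and the modified energy of Section \ref{S1} is of the type used in hypocoercivity \cite{Vi}. There are two main new steps. We measure all errors against the radiation actually emitted, so that cancellations in it do no harm. For the converse, we use weak incoming waves to suppress the instabilities of orbits that do not radiate.

We do not treat $d=1$, which is covered in \cite{GS}, or $d=2$, and we do not verify (FGR$_M$) for a specific potential. Two further questions are left open:

(1) the threshold case $k\cdot\epsilon=\lambda$, $k\in\mathbb Z^n$;

(2) the converse for resonant frequencies in a well that is not spherical.

We write $\cS$ for the Schwartz space and $\mathbb S$ for the unit sphere of $\R^d$. An unmarked norm $\|g\|$ is that of $L^2(\mathbb S)$. We put $\|u\|_\Sigma=\|u\|_{H^1}+\|xu\|_2$ and $\|u\|_\pm=\|\langle x\rangle^{\pm\sigma}u\|_2$, with $\sigma$ a fixed large integer. For $k\in\mathbb Z^n$, $|k|=\sum|k_j|$.

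\section{Hamiltonian Structure and Orbital Stability}
We regard $L^2$ as a real space with inner product $(u,v)=\mathrm{Re}\int u\bar v$ and symplectic form $(iu,v)$. Then \eqref{NLS} reads $i\dot\psi=H'(\psi)$, and it conserves
\[
H(\psi)=\frac12\int\Big(|\nabla\psi|^2+V|\psi|^2-\int_0^{|\psi|^2}f\Big),\qquad Q(\psi)=\frac12\|\psi\|_2^2 .
\]
Throughout the paper we assume the following.
\begin{enumerate}
\item[(fA)] $f$ is real and smooth, $f(0)=0$, and $|f'(s)|\le C(1+s)^{\alpha-1}$ for $s\ge0$, with some $\alpha\in(\frac2d,\frac2{d-2})$.
\item[(VA)] $V$ is real and smooth, and decays exponentially together with its derivatives.
\item[(SA)] For $\lambda$ near $\lambda_0>0$ there is a smooth curve $\phi^\lambda\in\cS$ of positive solutions of $H'(\phi^\lambda)+\lambda\phi^\lambda=0$, and $\partial_\lambda Q(\phi^\lambda)>0$. On real functions, $H''(\phi^\lambda)+\lambda$ has one negative eigenvalue and no kernel.
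\end{enumerate}
Condition (SA) holds for the trapped solitons of \cite{GS}, see also \cite{Oh}. Put $\phi=\phi^{\lambda_0}$ and $\kappa=\|\psi_0-\phi\|_{H^1}$. If $\kappa$ is small, the solution is global, and by \cite{We,GSS}
\begin{equation}\label{orb}
\sup_t\inf_\gamma\|\psi(t)-e^{i\gamma}\phi\|_{H^1}\le C\kappa .
\end{equation}

\section{Linearized Equation and Resonances}
The linearized equation is $\dot u=L(\lambda)u$, where
\[
L(\lambda)=-i\cK_\lambda,\qquad \cK_\lambda=H''(\phi^\lambda)+\lambda=-\Delta+\lambda+\sU_\lambda .
\]
Here $\sU_\lambda$ is a symmetric, real-linear multiplication operator with coefficients in $\cS$. We drop $\lambda$ when $\lambda=\lambda_0$. Our last standing assumption is
\begin{enumerate}
\item[(SB)] $L$ has no eigenvalues in its essential spectrum $\pm i[\lambda_0,\infty)$ and no resonances at $\pm i\lambda_0$.
\end{enumerate}
We recall the linear theory \cite{Cu1,CPV,RSS}. The generalized kernel of $L$ is spanned by $i\phi$ and $\partial_\lambda\phi$. The other eigenvalues are $\pm i\epsilon_j$, $0<\epsilon_1\le\dots\le\epsilon_n<\lambda_0$. They are semisimple and have positive energy. We assume $n\ge1$. Let $P_d$ be the Riesz projection for all these eigenvalues and $P_c=1-P_d$. Then $iP_c=P_c^*i$, $P_ci=iP_c^*$ and $\cK P_c=P_c^*\cK$. The group $e^{tL}P_c$ is bounded on $H^1$, and
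\begin{equation}\label{LD}
\|e^{tL}P_cu\|_-\le C\langle t\rangle^{-d/2}\|u\|_+ .
\end{equation}
This is the estimate used in \cite{GS}. Condition (SB) enters only through the facts just listed.

For $\lambda$ near $\lambda_0$ we parametrize the internal modes by real-linear maps $\xi^\lambda:\C^n\to\cS$, smooth in $\lambda$, such that
\[
L(\lambda)\xi^\lambda(z)=\xi^\lambda(-i\be(\lambda)z),\qquad (i\xi^\lambda(z),\xi^\lambda(z'))=\mathrm{Re}(iz\cdot\bar z').
\]
The matrix $\be(\lambda)$ is Hermitian and commutes with $\be(\lambda_0)=\mathrm{diag}(\epsilon_j)$.

The \emph{frequency} of the monomial $z^m\bar z^{m'}$ is $(m-m')\cdot\epsilon$. Fix $M\ge1$ and exclude the threshold:
\begin{enumerate}
\item[(SC$_M$)] $k\cdot\epsilon\ne\lambda_0$ for all $k\in\mathbb Z^n$ with $|k|\le M+1$.
\end{enumerate}
Sums over $\tau$ run over the frequencies $\tau>\lambda_0$ of monomials of degree at most $M+1$. Choose a real $\chi\in C_c^\infty(0,\infty)$ equal to $(2/\pi)^{1/2}s^{1-d/2}$ at the points $s=\sqrt{\tau-\lambda_0}$. For $g\in L^2(\mathbb S)$ define, using the unitary Fourier transform,
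\[
\widehat{Eg}(s\omega)=\chi(s)g(\omega),\qquad \sG_\tau g=P_c^*\big(1+\sU R_0(\tau)\big)Eg,
\]
where $R_0(\tau)=(-\Delta+\lambda_0-\tau-i0)^{-1}$. The real-linear map $\sG_\tau-E$ is bounded from $L^2(\mathbb S)$ to $\cS$, and $\|Eg\|_+\le C\|g\|_{H^\sigma(\mathbb S)}$. The normalization of $\chi$ gives
\begin{equation}\label{norm}
\mathrm{Im}\int R_0(\tau)Eg\;\overline{Eg}=\|g\|^2 .
\end{equation}
We shall see that $\sG_\tau g$ is a source which emits an outgoing wave with angular pattern $g$.

\begin{theorem}\label{exp}
Assume (SC$_M$) and write $p=(\lambda,z)$. There are a profile $\Psi(p)\in\cS$, a real function $\Omega(p)$, a real vector field $X$ in $p$, and functions $\cF_\tau(p)\in C^\infty(\mathbb S)$ with the following properties. All are polynomials in $z,\bar z$ of degree at most $M+1$, with coefficients smooth in $\lambda$, and
\begin{enumerate}
\item[(a)] $\Psi-\phi^\lambda-\xi^\lambda(z)$, $\Omega-\lambda$, $X\lambda$, $Xz+i\be(\lambda)z$ and $\cF_\tau$ are $O(|z|^2)$;
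\item[(b)] $\cF_\tau$ has frequency $\tau$, and $X$ preserves frequencies;
\item[(c)] $\cR:=H'(\Psi)+\Omega\Psi-iX\Psi=\sum_\tau\sG_\tau\cF_\tau+O(|z|^{M+2})$ in $\cS$.
\end{enumerate}
\end{theorem}

The proof, in Section \ref{Sexp}, is a definite recursion. It commutes with the orthogonal transformations of $\R^d$ that preserve $V$ and $\phi^\lambda$. We can now state the main condition.
\begin{enumerate}
\item[(FGR$_M$)] Condition (SC$_M$) holds, and there are $r\ge1$ and $c>0$ such that, for $(\lambda,z)$ near $(\lambda_0,0)$,
\[
\sum_\tau\sum_{0\le j<r}\|X^j\cF_\tau(\lambda,z)\|\ge c|z|^{M+1}.
\]
\end{enumerate}
The terms with $j\ge1$ allow the radiation to vanish on a set which the motion leaves.

\begin{remark}[The usual rule]\label{usual}
Take $M=N$, where $N\epsilon_1<\lambda_0<(N+1)\epsilon_1$. Call $z^m$ \emph{minimal} if its frequency exceeds $\lambda_0$ while that of every proper divisor does not. Minimal monomials have degree at most $N+1$, and they include a power of each $z_j$. Every other monomial of frequency above $\lambda_0$ is $O(|z|\sum_{\min}|z^m|)$. By the \emph{usual rule} we mean that, for each $\tau$, the coefficients in $\cF_\tau(\lambda_0,\cdot)$ of the minimal monomials of frequency $\tau$ are linearly independent; compare (H7) of \cite{CMa}. It gives
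\[
\sum_\tau\|\cF_\tau\|\ge c\sum_{\min}|z^m|\ge c|z|^{N+1},
\]
and hence (FGR$_N$).
\end{remark}

\begin{remark}[Spherical wells]\label{sph}
We call the well \emph{spherical} if $V$ and $\phi^\lambda$ are radial and the only internal modes are the $d$ translational ones, so that $O(d)$ acts on $z\in\C^d$ in the standard way. This is the setting of \cite{GS}: every irreducible space of spherical harmonics contains a permutation symmetric function, so their spectral assumption excludes other modes. For $M=N$ there is one frequency $\tau=(N+1)\epsilon_1$, and equivariance forces
\begin{equation}\label{B}
\cF_\tau(\lambda,z)(\omega)=\sum_{0\le2j\le N+1}B_j(\lambda)\,(z\cdot z)^j(z\cdot\omega)^{N+1-2j}.
\end{equation}
For $z\ne0$ the function $z\cdot\omega$ takes infinitely many values on $\mathbb S$. Hence $B_0(\lambda_0)\ne0$ implies $\cF_\tau(\lambda_0,z)\ne0$, and (FGR$_N$) follows by homogeneity. Permutation symmetric oscillations radiate as soon as any one $B_j$ is nonzero.
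\end{remark}

\section{Main Results}
By \eqref{orb} and the implicit function theorem, we can write
\begin{equation}\label{lin}
\psi(t)=e^{i\gamma(t)}\big(\phi^{\lambda(t)}+\xi^{\lambda(t)}(z(t))+R(t)\big),
\end{equation}
with $R$ symplectically orthogonal to $i\phi^\lambda$, $\partial_\lambda\phi^\lambda$ and the range of $\xi^\lambda$. Conditions (fA), (VA), (SA) and (SB) are in force in all statements.

\begin{theorem}\label{T1}
Assume (FGR$_M$) for some $M$. There are $\kappa_0,C>0$ such that the following holds if $\|\psi_0-\phi\|_{H^1}\le\kappa_0$.
\begin{enumerate}
\item[(A)] As $t\to\infty$ we have $z(t)\to0$ and $\lambda(t)\to\lambda_\infty$, and for some $\psi_+\in L^2$
\[
\|\psi(t)-e^{i\gamma(t)}\phi^{\lambda_\infty}-e^{it\Delta}\psi_+\|_2\to0 .
\]
\item[(B)] If also $\rho:=|z(0)|+\|R(0)\|_\Sigma\le\kappa_0$, then for $t\ge0$
\begin{equation}\label{rate}
|z(t)|\le C(\rho^{-2M}+t)^{-\frac1{2M}},\qquad \|R(t)\|_-\le C(1+t)^{-\frac1M}.
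\end{equation}
\end{enumerate}
\end{theorem}

Let $z'$ consist of the components $z_j$ with $N\epsilon_j>\lambda_0$. These are the modes that radiate at a lower order than the first one.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}(B), assume one of the following:
\begin{enumerate}
\item[(i)] $\cF_\tau=O(|z|^{M+1})$ for all $\tau$ and all $\lambda$ near $\lambda_0$;
\item[(ii)] $M=N$, the usual rule holds, and $k\cdot\epsilon\ne0$ for $0<|k|\le2N+3$.
\end{enumerate}
Let $z(0)\neq0$ and $\|R(0)\|_\Sigma\le c_0|z(0)|$, and in case (ii) also $|z'(0)|\le c_0|z(0)|$. If $c_0$ and $\kappa_0$ are small enough, then for $t\ge0$
\begin{equation}\label{low}
|z(t)|\ge c\,(|z(0)|^{-2M}+t)^{-\frac1{2M}}.
\end{equation}
In case (i), let $\Gamma(z)=\sum_\tau\tau\|\cF_\tau(\lambda_0,z)\|^2$. Given $\delta>0$, if $c_0$ and $\kappa_0$ are small enough, then for $0\le t<t'$
\begin{equation}\label{law}
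\Big|\Big[\frac12\sum_j\epsilon_j|z_j|^2\Big]_t^{t'}+\int_t^{t'}\Gamma(z(s))\,ds\Big|\le\delta\,(|z(0)|^{-2M}+t)^{-\frac1M}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Assume (SC$_M$) for all $M$. Assume also that the well is spherical or that $\epsilon_1,\dots,\epsilon_n$ are rationally independent. Then the following are equivalent.
\begin{enumerate}
\item[(a)] There are $s,\kappa_0,C>0$ such that $|z(t)|\le Ct^{-s}$ for all $t>0$, whenever $\|\psi_0-\phi\|_\Sigma\le\kappa_0$.
\item[(b)] (FGR$_M$) holds for some $M$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C}
Let the well be spherical and $N\epsilon_1<\lambda_0<(N+1)\epsilon_1$. Statement (B) of Theorem \ref{T1} holds with $M=N$ if and only if $B_0(\lambda_0)\ne0$. In that case Theorem \ref{T2}(i) applies as well.
\end{corollary}

\begin{remark}
The three theorems remain true, with the same proofs, in a class of functions invariant under a group of symmetries of $V$ and $\phi^\lambda$. Only the invariant modes are then counted. In the class of \cite{GS} one has $n=1$, and \eqref{law} is an integrated form of
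\[
\tfrac12\tfrac{d}{dt}|z|^2=-\epsilon_1^{-1}\Gamma(1)|z|^{2M+2}.
\]
So the first nonzero damping coefficient is minus a sum of squares, at whatever order it occurs, and it determines the rate. This is the behavior expected in \cite{GS}.
\end{remark}

\section{Expansion of the Profile}\label{Sexp}
In this section we identify $u$ with the pair $(u,\bar u)$ and extend real-linear operators to complex-linear operators on pairs. Multiplication by $i$ becomes $i\sigma_3$, where $\sigma_3=\mathrm{diag}(1,-1)$.

\begin{lemma}\label{gru}
For $(\lambda,\nu)$ near $(\lambda_0,\tau)$, the map
\[
(u,g)\mapsto(\cK_\lambda-\nu\sigma_3)u-\sG_\tau(g,0)
\]
is a bijection from $\cS^2\times C^\infty(\mathbb S)$ to $\cS^2$. Its inverse is smooth in $(\lambda,\nu)$.
\end{lemma}
\begin{proof}
Let $\mathbf R=(-\Delta+\lambda-(\nu+i0)\sigma_3)^{-1}$. Given $\varphi\in\cS^2$, choose $g$ so that the Fourier transform of $\varphi_1+Eg$ vanishes on the sphere of radius $\sqrt{\nu-\lambda}$. Then $u=\mathbf R(\varphi+(Eg,0))\in\cS^2$, and $\varphi\mapsto(u,g)$ is a bijection. In terms of $\varphi$ our map is $1+T$, where
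\[
T\varphi=\sU_\lambda u-(\sG_\tau-E)(g,0).
\]
By the trace theorem and the standard bounds for $\mathbf R$, the operator $T$ is compact on $\langle x\rangle^{-s}L^2$ for $s\ge1$. It gains two derivatives and arbitrary decay, and it is $C^j$ in $(\lambda,\nu)$ if $s$ is large. It therefore suffices to show that $1+T$ is injective on $\cS^2$ at $(\lambda_0,\tau)$.

Let $(1+T)\varphi=0$ and put $u_0=\mathbf R(Eg,0)$. Then $\sG_\tau(g,0)=(\cK-\tau\sigma_3)P_cu_0$, so that
\[
u-P_cu_0=\mathbf R\varphi+P_du_0
\]
is annihilated by $\cK-\tau\sigma_3$. It has the form $\mathbf R\varphi'$ with $\varphi'\in\cS^2$, and hence $(1+\sU\mathbf R)\varphi'=0$. By \eqref{LD}, the limit $(\cK-(\tau+i0)\sigma_3)^{-1}$ exists in weighted spaces. The resolvent identity now gives $\mathbf R\varphi'=0$. Thus $\mathbf R\varphi=-P_du_0\in\cS^2$, so $\hat\varphi_1$ vanishes on the sphere. This means $g=0$. Then $u_0=0$ and $\varphi=0$.
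\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
Start from $\Psi=\phi^\lambda+\xi^\lambda(z)$, $\Omega=\lambda$ and the linear field $X_1$ with $X_1z=-i\be(\lambda)z$, $X_1\lambda=0$. Then (c) holds through degree one. Suppose it holds through degree $l-1$. Adding terms $\Psi_l,\Omega_l,X_l,\cF_\tau^{(l)}$ of degree $l$ changes the degree $l$ part of $\cR-\sum\sG_\tau\cF_\tau$ by
\[
(\cK_\lambda-iX_1)\Psi_l+\Omega_l\phi^\lambda-i(X_l\lambda)\partial_\lambda\phi^\lambda-i\xi^\lambda(X_lz)-\sum_\tau\sG_\tau\cF_\tau^{(l)},
\]
and leaves lower degrees unchanged. We must make this equal to a given polynomial. Pass to pairs and split by frequency $\nu_0$. The negative frequencies follow by conjugation, so let $\nu_0\ge0$.

On scalar polynomials of degree $l$ and frequency $\nu_0$, the operator $iX_1$ is a matrix $\mathcal D(\lambda)$ with $\mathcal D(\lambda_0)=\nu_0$. It is Hermitian in $L^2$ of the unit sphere of $\C^n$. The first term above becomes $(\cK_\lambda-\sigma_3\mathcal D(\lambda))\Psi_l$. Replace $\mathcal D(\lambda)$ for the moment by a number $\nu$ near $\nu_0$. By (SC$_M$) there are three cases.
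\begin{itemize}
\item If $\nu_0<\lambda_0$ is not an eigenvalue of $\sigma_3\cK$, we invert $\sigma_3\cK_\lambda-\nu$.
\item If $\nu_0$ is $0$ or some $\epsilon_j$, we remove the component in the corresponding spectral subspace of $\sigma_3\cK_\lambda$, and invert on the complement. For $\nu_0=0$ this determines $\Omega_l$ and $X_l\lambda$, which are real. Otherwise it determines $X_lz_j$ for those $j$ with $\epsilon_j=\nu_0$.
\item If $\nu_0=\tau>\lambda_0$, we apply Lemma \ref{gru}.
\end{itemize}
In each case the solution operator is smooth in $(\lambda,\nu)$. Cut it off in $\nu$, write it as a Fourier integral, and replace $e^{it\nu}$ by $e^{it\mathcal D(\lambda)}$. This solves the original equation, smoothly in $\lambda$. Property (b) holds by construction.
\end{proof}

\begin{lemma}\label{CH}
Let $X_\tau=X+i\tau$. For every sufficiently large $r$,
\[
\|X_\tau^r\cF_\tau\|\le C(|\lambda-\lambda_0|+|z|)\sum_{j<r}\|X_\tau^j\cF_\tau\|+C|z|^{M+2}.
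\]
\end{lemma}
\begin{proof}
Let $q_\lambda$ be the characteristic polynomial of $X_1+i\tau$ on scalar polynomials of frequency $\tau$ and degree at most $M+1$. All roots of $q_{\lambda_0}$ are zero. The field $X-X_1$ raises degrees. So, by the Cayley--Hamilton theorem, each application of $q_\lambda(X_\tau)$ raises the order of vanishing at $z=0$, until it reaches $M+2$. Hence
\[
X_\tau^jq_\lambda(X_\tau)^M\cF_\tau=O(|z|^{M+2}),\qquad j\ge0.
\]
Expand this operator in powers of $X_\tau$. The leading coefficient is $1$, and the others are smooth functions vanishing at $(\lambda_0,0)$.
\end{proof}

Fix such an $r\ge2$, at least as large as in (FGR$_M$) when that condition is assumed. For a small $\delta>0$ put
\begin{equation}\label{A}
\cF_{\tau,j}=\delta^{-6j}X_\tau^j\cF_\tau,\qquad A^2=\sum_\tau\sum_{0\le j<r}\|\cF_{\tau,j}\|^2+|z|^{2M+3}.
\end{equation}
From now on $C$, $c$ and $O(\cdot)$ are independent of $\delta$, while $C_\delta$ and $O_\delta(\cdot)$ may depend on it. We always take $\kappa$ small depending on $\delta$, and $o(1)$ tends to zero with $\kappa$ for fixed $\delta$. Lemma \ref{CH} gives $\cF_{\tau,r}=o(1)A$.

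\emph{Sections \ref{Srep}--\ref{Srad} use (SC$_M$), but not (FGR$_M$).}

\section{Re-parametrization of $\psi(t)$}\label{Srep}
Vector fields in $(\gamma,p)$ will act on $\Psi$ and $\cR$ with $\partial_\gamma$ understood as multiplication by $i$. The tangent space, consisting of the functions $Z\Psi$, is symplectic, and at $(\lambda_0,0)$ it equals $\mathrm{Ran}\,P_d$. By \eqref{orb} there is a decomposition
\begin{equation}\label{dec}
\psi=e^{i\gamma}(\Psi(p)+\eta),\qquad (i\eta,Z\Psi)=0\ \text{ for all }Z,
\end{equation}
with $C^1$ parameters and $|\lambda-\lambda_0|+|z|+\|\eta\|_{H^1}\le C\kappa$. The parameters in \eqref{lin} and \eqref{dec} differ by $O(|z|^2+|z|\,\|\eta\|_-)$. Up to a phase, $R$ and $\eta$ differ by the same amount in $\cS$. It thus suffices to prove the theorems for \eqref{dec}, with $\eta$ in place of $R$.

Put $\widehat X=\Omega\partial_\gamma+X$ and $v=(\dot\gamma,\dot p)-\widehat X$. Then $\cR=H'(\Psi)-i\widehat X\Psi$, and
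\begin{equation}\label{eta}
i\dot\eta=(H''(\Psi)+\dot\gamma)\eta+\cR+\cN-iv\Psi,
\end{equation}
where $\cN=H'(\Psi+\eta)-H'(\Psi)-H''(\Psi)\eta$.

Take $\beta\in(1,\frac54]$ close to $1$, and define $q_-<2^*:=\frac{2d}{d-2}<q_+$ by $d(\frac12-\frac1{q_\pm})=1\pm(\beta-1)$. Set
\[
Y=L^{q_-}+L^{q_+},\qquad Y'=L^{q_-'}\cap L^{q_+'},\qquad y=\|\eta\|_Y\le C\kappa .
\]
Note that $\|u\|_-\le C\|u\|_Y$ and $\|u\|_{Y'}\le C\|u\|_+$.

\begin{lemma}\label{NL}
If $\beta$ is close enough to $1$, there is $\theta>0$ such that $\|\cN\|_{Y'}\le Cy^{1+\theta}$. Moreover $|(\cN,\varphi)|\le Cy^2$ for $\varphi$ in bounded subsets of $\cS$.
\end{lemma}
\begin{proof}
We have $|\cN|\le C(|\Psi|+|\eta|)|\eta|^2$ where $|\eta|\le1$, and $|\cN|\le C|\eta|^{1+2\alpha}$ elsewhere. Since $1+2\alpha<q_-$ for $\beta$ near $1$, H\"older's inequality gives the second claim. With $\alpha'=\min(\alpha,1)$ we also have
\[
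|\cN|\le C\big(|\Psi||\eta|^{1+\theta}+(|\eta|^{2\alpha'}+|\eta|^{2\alpha})|\eta|\big).
\]
For small $\theta$ the first term is $O(y^{1+\theta})$ in $Y'$. Multiplication by a function maps $Y$ to $Y'$ with a norm bounded by three of its $L^m$ norms, with $m$ near $d/2$. For these $m$ the exponents $2\alpha'm$ and $2\alpha m$ lie in $(2,2^*)$. For $s$ in this interval, $\|\eta\|_s$ is bounded by a positive power of $y$. To see this, split $\eta$ into two pieces bounded by $|\eta|$, of size $O(y)$ in $L^{q_-}$ and $L^{q_+}$ respectively, and interpolate with the bound in $L^2\cap L^{2^*}$.
\end{proof}

We decrease $\theta$ so that $\theta<\min(\beta-1,\frac1{2M+3})$, and put
\[
D=y+A^{1-\theta/4}.
\]
Then $|z|\le D^\theta$ and $|z|^{M+2}\le D^{1+\theta}$. A function bounded in every $H^s(\mathbb S)$ and of size $O(A)$ in $L^2(\mathbb S)$ is $O(A^{1-\theta/4})$ in $H^\sigma(\mathbb S)$, by interpolation. In particular $\|\cR\|_+\le CA^{1-\theta/4}$.

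For a function $J(p)$, let $W$ be its Hamiltonian vector field, defined by $(iW\Psi,Z\Psi)=ZJ$ for all $Z$. We write $WH$ for the derivative of $H(\Psi)$ along $W$.

\begin{lemma}\label{mod}
We have
\begin{gather}
|v|\le C(\|\cR\|_2+\kappa y),\qquad |v|\le C(\kappa A+\kappa\|\eta\|_-+y^2),\label{v}\\
\dot J=-WH-(\eta,W\cR)+O\big(|W|(y^2+y|v|)\big).\label{J}
\end{gather}
\end{lemma}
\begin{proof}
Let $Z$ be constant, and let $\Psi''$ denote the second differential in $(\gamma,p)$. Differentiate $(i\eta,Z\Psi)=0$ in time, using \eqref{eta} and
\[
Z\cR=H''(\Psi)Z\Psi-i\Psi''(\widehat X,Z)-i(Z\widehat X)\Psi.
\]
The last term is orthogonal to $\eta$. We obtain
\begin{equation}\label{star}
(iv\Psi,Z\Psi)=(\eta,Z\cR)+(\cR+\cN,Z\Psi)+(i\eta,\Psi''(v,Z)).
\end{equation}
Here $Z\cR=O(|z|)$. Also $(\cR,Z\Psi)=O(\kappa A)$, since $\sG_\tau g$ is orthogonal to $\mathrm{Ran}\,P_d$. This gives \eqref{v}.

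Identity \eqref{star} is linear in $Z$, so it holds for $Z=W$. Finally,
\[
\dot J=(iW\Psi,(\widehat X+v)\Psi)=-WH+(\cR,W\Psi)-(iv\Psi,W\Psi).
\]
The term $(\cR,W\Psi)$ cancels against the one in \eqref{star}, and \eqref{J} follows.
\end{proof}

The main example is the excess energy $\cE(p)=H(\Psi)-H(\phi^{\lambda'})$, where $\lambda'$ is defined by $Q(\phi^{\lambda'})=Q(\Psi)$. We have $\lambda'=\lambda+O(|z|^2)$ and $d\cE=dH+\lambda'dQ$. Hence
\begin{equation}\label{E}
\cE=\tfrac12\bar z\cdot\be(\lambda)z+O(|z|^3),\qquad W_\cE=X+(\Omega-\lambda')\partial_\gamma+O\big(\max_{|Z|=1}|(\cR,Z\Psi)|\big).
\end{equation}
Since $W_\cE$ annihilates $\cE$ and $Q(\Psi)$, we have $W_\cE H=0$. Moreover $W_\cE\cF_\tau=-i\tau\cF_\tau+O(\delta^6A)$.

\section{Estimates on the Propagator}
Let $S(t)=e^{it(\Delta-\lambda_0)}$ and $K(t)=\min(t^{\beta-2},t^{-\beta})$. All convolutions are over $[0,t]$. The kernel $K$ is integrable and $K*K\le CK$. Therefore a term $o(1)K*u$ on the right of an inequality for $u\ge0$ can be removed by iteration. We shall use the two norms
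\[
\|u\|_*=\|u\|_-+\|E^*u\|,\qquad \|F\|_\sharp=\inf\{\|F_1\|_++\|g\|:F=F_1+Eg\}.
\]
Then $|(u,F)|\le\|u\|_*\|F\|_\sharp$ and $\|\sG_\tau g\|_\sharp\le C\|g\|$. The free propagator satisfies
\[
\|S(t)\|_{Y'\to Y}\le CK(t),\qquad \|S(t)\|_{\sharp\to*}\le C\langle t\rangle^{-d/2}.
\]
These are the dispersive estimates, except for the terms containing $E$ or $E^*$. Those are estimated by integration by parts in the radial Fourier variable, which needs no angular regularity.

Put $\tilde L=LP_c-P_d=i(\Delta-\lambda_0)+\tilde V$, so that $\|\tilde Vu\|_+\le C\|u\|_-$. For a real function $a(t)$, let $U(t,s)$ be the propagator of $\tilde L-ia(t)$, and let $S_a(t,s)=e^{-i\int_s^ta}S(t-s)$.

\begin{lemma}\label{prop}
If $\|a\|_\infty$ is small, then for $t>s\ge0$:
\begin{enumerate}
\item[(a)] $(U(t,0)-S_a(t,0))u_0$ is $O(K*\|S(\cdot)u_0\|_-)$ in both $\|\cdot\|_*$ and $\|\cdot\|_Y$;
\item[(b)] $\|U(t,s)\|_{Y'\to Y}+\|U(t,s)-S_a(t,s)\|_{Y'\to*}\le CK(t-s)$;
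\item[(c)] $\|e^{t\tilde L}\|_{\sharp\to*}\le C\langle t\rangle^{-d/2}$ and $\|U(t,s)-e^{(t-s)\tilde L}\|_{\sharp\to*}\le C\|a\|_\infty^{1/4}K(t-s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $s=0$. Let $\cG_a$, $\cG_0$ and $\tilde\cG$ be the Duhamel operators of $S_a$, $S$ and $e^{t\tilde L}$. The identity
\[
e^{t\tilde L}=S+\cG_0\tilde VS+\cG_0\tilde V\tilde\cG\tilde VS
\]
and \eqref{LD} give the first bound in (c).

The function $u=U(\cdot,0)u_0$ satisfies $u=S_au_0+\cG_a\tilde Vu$. Since $1+\tilde\cG\tilde V$ inverts $1-\cG_0\tilde V$,
\begin{equation}\label{res}
u=(1+\tilde\cG\tilde V)\big[S_au_0+(\cG_a-\cG_0)\tilde Vu\big].
\end{equation}
The $\sharp\to*$ norm of $S_a-S$ is at most
\[
C\min(1,\|a\|_\infty t)\langle t\rangle^{-d/2}\le C\|a\|_\infty^{1/4}K(t).
\]
Iteration therefore gives $\|u\|_-\le C(1+K*)\|Su_0\|_-$. Inserting this in $u-S_au_0=\cG_a\tilde Vu$ proves (a), and (b) follows. Subtracting $e^{t\tilde L}u_0=(1+\tilde\cG\tilde V)Su_0$ from \eqref{res} gives the rest of (c).
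\end{proof}

Below, $w$ denotes either $1$ or $(T_0+t)^\beta$ with $T_0\ge1$, and $\|u\|_w^2=\int_0^T|u|^2w\,dt$.

\begin{lemma}\label{conv}
For $1+\frac1\beta<s<1+\beta$, convolution with $K$ is bounded on $L^s(w\,dt)$, uniformly in $T_0$ and $T$.
\end{lemma}
\begin{proof}
Where $T_0+t'\ge\frac12(T_0+t)$, use Young's inequality. Elsewhere $K(t-t')\le C/w(t)$, and H\"older's inequality bounds the norm of this part by $C\|w^{-1}\|_{L^s(w)}\|w^{-1}\|_{L^{s'}(w)}\le CT_0^{1-\beta}$.
\end{proof}
We apply this with $s=2$, $s=2+\theta$ and $s=(2+\theta)/(1+\theta)$.

\section{The Radiation and the Balance Law}\label{Srad}
Take $a=\dot\gamma-\lambda_0=O(\kappa)$. By \eqref{dec}, $\|P_d\eta\|_+\le C\kappa\|\eta\|_-$. Hence \eqref{eta} becomes
\begin{equation}\label{eta2}
\dot\eta=(\tilde L-ia)\eta-i\cR-i\cN+F_1,\qquad\|F_1\|_+\le C(\kappa\|\eta\|_-+|v|).
\end{equation}
The contribution of the data is measured by
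\[
y_0=\|S(t)\eta(0)\|_Y,\qquad y_1=y_0+\|E^*S(t)\eta(0)\|+\langle t\rangle^{-1}\sum_\tau\|\cF_\tau(p(0))\|.
\]
We have $y_0\le C\kappa$ by Sobolev's inequality. The endpoint Strichartz estimate \cite{KT} and Plancherel's theorem in the radial variable give $y_1\in L^2(0,\infty)$, and $\int y_0^2\le C\|\eta(0)\|_2^2$. Put $\rho_1=\|\eta(0)\|_\Sigma+|z(0)|^2$. The bound $\|e^{it\Delta}u\|_{2^*}\le Ct^{-1}\|xu\|_2$ and one more radial derivative give
\begin{equation}\label{data}
y_0\le C\rho_1\langle t\rangle^{-1},\qquad \int_t^\infty y_1^2\le C\rho_1^2\langle t\rangle^{-1}.
\end{equation}

Apply Duhamel's formula to \eqref{eta2}, with Lemmas \ref{NL} and \ref{prop} and \eqref{v}. After removing $o(1)K*y$ we get the rough bound
\begin{equation}\label{rough}
y\le C\big(y_0+K*(y_0+\|\cR\|_+)\big).
\end{equation}
Since $(1-\theta/4)(2+\theta)>2$, Lemma \ref{conv} yields
\begin{equation}\label{super}
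\int_0^TD^{2+\theta}w\,dt=o(1)\big(\|A\|_w^2+\|y_0\|_w^2\big).
\end{equation}
We call a function of time \emph{negligible}, and denote it by $\mathsf e$, if for all $T$ and $w$
\[
\int_0^T|\mathsf e|\,w\,dt\le C\delta\|A\|_w^2+C_\delta\|y_1\|_w^2 .
\]
Thus $\delta A^2$ and $C_\delta D^{2+\theta}$ are negligible. Since $|z||v|\le CD^{1+\theta}$, we have along the solution
\begin{equation}\label{dF}
(\partial_t+i\tau)\cF_{\tau,j}=\delta^6\cF_{\tau,j+1}+O_\delta(D^{1+\theta}),\qquad
\Big|\frac{d}{dt}A^2\Big|\le C\delta^6A^2+C_\delta D^{2+\theta}.
\end{equation}

The steady response to the source $\sG_\tau(e^{-i\tau t}g)$ is $\sW_\tau(e^{-i\tau t}g)$, where
\[
\sW_\tau g=-\int_0^\infty e^{sL}\,i\sG_\tau(e^{i\tau s}g)\,ds .
\]
Note that $i\sG_\tau g\in\mathrm{Ran}\,P_c$, so that $L$ may be replaced by $\tilde L$ here. Thus $\|\sW_\tau g\|_*\le C\|g\|$.

\begin{lemma}\label{flux}
The mean of $(\sW_\tau g,\sG_\tau(-ig))$ over the phase rotations $g\mapsto e^{is}g$ equals $\|g\|^2$.
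\end{lemma}
\begin{proof}
Put $u=-R_0(\tau)Eg$. Then $P_c(e^{-i\tau t}u)$ solves $\dot\eta=L\eta-i\sG_\tau(e^{-i\tau t}g)$. The same holds with $\tau+i\varepsilon$ in place of $\tau$, and that solution tends to zero in $H^1$ as $t\to-\infty$. Duhamel's formula and the limit $\varepsilon\to0$ give $\sW_\tau g=P_cu$.

Next, $\sG_\tau(-ig)=P_c^*(\cK-\tau)iu$. Therefore
\[
(\sW_\tau g,\sG_\tau(-ig))=(u,-iEg)+(u,\sU iu)-(P_du,\cK P_diu)+\tau(P_du,iu).
\]
The first term is $\|g\|^2$, by \eqref{norm}. The next two are derivatives of quadratic forms along the phase rotation, so they have mean zero. The last equals $\tau(P_du,iP_du)=0$.
\end{proof}

\begin{proposition}\label{fine}
We have $\eta=\eta^\infty+\zeta_1+\zeta_2$, where $\eta^\infty=\sum_\tau\sW_\tau\cF_\tau(p(t))$ and
\[
\big\|\,\|\zeta_1\|_*\big\|_w\le C\delta\|A\|_w+C_\delta\|y_1\|_w,\qquad\|\zeta_2\|_Y\le CK*D^{1+\theta}.
\]
\end{proposition}
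\begin{proof}
Let $\zeta_2=-\int_0^tS_a(t,s)i\cN\,ds$, which obeys the stated bound. Let
\[
\eta^{\rm lin}=-\sum_\tau\int_0^te^{s\tilde L}\,i\sG_\tau\cF_\tau(p(t-s))\,ds .
\]
Duhamel's formula for \eqref{eta2}, Lemma \ref{prop} and \eqref{v} give
\[
\|\eta-\eta^{\rm lin}-\zeta_2\|_*\le Cy_1+CK*\big(y_1+\kappa^{1/4}A+\kappa\|\eta\|_-+D^{1+\theta}\big).
\]

To compare $\eta^{\rm lin}$ with $\eta^\infty$, split both integrals at $s=\ell:=\delta^{-4}$. For $s>\ell$ we have $\langle s\rangle^{-d/2}\le\delta K(s)$, so these parts are $O(\delta(A+K*A))$. For $s<\ell$, put $m=\|(\partial_t+i\tau)\cF_\tau\|$. Then
\[
\big\|1_{s<t}\cF_\tau(p(t-s))-e^{i\tau s}\cF_\tau(p(t))\big\|\le\int_{(t-\ell)_+}^tm+1_{t<\ell}\|\cF_\tau(p(0))\|.
\]
The integral is at most $\ell^{5/4}K*m=\delta^{-5}K*m$. By \eqref{dF},
\begin{equation}\label{adia}
\|\eta^{\rm lin}-\eta^\infty\|_*\le C\delta(A+K*A)+C_\delta K*D^{1+\theta}+C\,1_{t<\ell}\sum_\tau\|\cF_\tau(p(0))\|.
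\end{equation}
Add the two bounds and use $\|\eta\|_-\le C(A+\|\zeta_1\|_*+\|\zeta_2\|_Y)$. Lemma \ref{conv} and \eqref{super} complete the proof.
\end{proof}

\begin{proposition}[Balance law]\label{bal}
Let the Hamiltonian field $W$ of $J$ satisfy
\[
|W|\le C|z|,\qquad WH=O(|z|^{2M+4}),\qquad W\cF_\tau=-ic_\tau\cF_\tau+O(\delta A),
\]
with real constants $c_\tau$. Then there is a function $b(p)=O(\sum_\tau\|\cF_\tau\|^2)$ such that
\[
\frac d{dt}(J+b)=-\sum_\tau c_\tau\|\cF_\tau\|^2+\mathsf e .
\]
\end{proposition}
\begin{proof}
We have $W\cR=\sum\sG_\tau W\cF_\tau+O(D^{1+\theta})$ in $\|\cdot\|_+$. The sum is $O(A)$ in $\|\cdot\|_\sharp$ and $O(D)$ in $\|\cdot\|_+$. So \eqref{J} gives
\begin{equation}\label{J2}
\dot J=-\Big(\eta^\infty,\sum_\tau\sG_\tau W\cF_\tau\Big)+O\big(A\|\zeta_1\|_*+D\|\zeta_2\|_Y+D^{2+\theta}\big).
\end{equation}
The error is negligible. For its first term use Proposition \ref{fine}. For the second use H\"older's inequality, Lemma \ref{conv} and \eqref{super}.

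Up to $O(\delta A^2)$, the main term is a bounded real quadratic form in the $\cF_\tau$. Under $\cF_\tau\mapsto e^{-i\tau s}\cF_\tau$ it splits into terms that oscillate with the frequencies $\tau\pm\tau'$. By Lemma \ref{flux}, its mean is $-\sum c_\tau\|\cF_\tau\|^2$. The rest is the $s$-derivative of another bounded quadratic form, which we call $-b$. By \eqref{dF}, it differs from $-\dot b$ by a negligible term.
\end{proof}

\section{The Decay of $z$. Proof of Theorem \ref{T1}}\label{S1}
Proposition \ref{bal} applies to $\cE$ with $c_\tau=\tau$. To recover the other terms of $A^2$, put
\[
b_1=\delta^{-6}\sum_\tau\sum_{j=1}^{r-1}j(r-j)\,(\cF_{\tau,j},\cF_{\tau,j-1}),
\]
with the real inner product of $L^2(\mathbb S)$. By \eqref{dF},
\[
\begin{aligned}
\dot b_1&=\sum_\tau\sum_{j=1}^{r-1}j(r-j)\big[\|\cF_{\tau,j}\|^2+(\cF_{\tau,j+1},\cF_{\tau,j-1})\big]+\mathsf e\\
&\ge\sum_\tau\Big(\sum_{j=1}^{r-1}\|\cF_{\tau,j}\|^2-r\|\cF_\tau\|^2\Big)+\mathsf e .
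\end{aligned}
\]
Here we used $2|(g,g')|\le\|g\|^2+\|g'\|^2$, the fact that the second difference of $j(r-j)$ is $-2$, and $\cF_{\tau,r}=o(1)A$.

Let $\tilde\cE=\cE+b-\frac{\lambda_0}{r+1}b_1$. Since $b$ and $b_1$ are $O_\delta(|z|^4)$, the function $\tilde\cE$ is comparable to $|z|^2$. Condition (FGR$_M$) gives $|z|^{2M+2}\le C\sum\|\cF_{\tau,j}\|^2$. Therefore
\[
\frac d{dt}\tilde\cE\le-cA^2+\mathsf e,\qquad |z|^{2M+2}\le CA^2 .
\]
Multiply by $w$ and integrate. If $\delta$ is small, we obtain
\begin{equation}\label{main0}
w(T)|z(T)|^2+\|A\|_w^2\le Cw(0)|z(0)|^2+C\int_0^T\dot w|z|^2+C_\delta\|y_1\|_w^2 .
\end{equation}
For $w=(T_0+t)^\beta$, Young's inequality bounds $\dot w|z|^2$ by a small multiple of $wA^2$ plus $C(T_0+t)^{\beta-1-1/M}$. Hence
\begin{equation}\label{main}
w(T)|z(T)|^2+\|A\|_w^2\le CT_0^\beta|z(0)|^2+C(T_0+T)^{\beta-\frac1M}+C_\delta\|y_1\|_w^2 .
\end{equation}

\emph{Proof of (A).} Since $y_1\in L^2$, dominated convergence gives $\|y_1\|_w^2/w(T)\to0$. So \eqref{main} gives $z\to0$. Taking $w=1$ in \eqref{main0} gives $A\in L^2(0,\infty)$. By \eqref{super}, Proposition \ref{fine} and \eqref{v}, the functions $D^{1+\theta}$, $\|\eta\|_-$ and $|v|$ are square integrable too.

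By \eqref{eta}, $e^{i\gamma}\eta$ thus solves the free Schr\"odinger equation with a source in $L^2_tY'+E\,L^2_tL^2(\mathbb S)$. The duals of the Strichartz and Plancherel estimates used for $y_1$ show that $e^{-it\Delta}e^{i\gamma}\eta$ converges in $L^2$. Finally, $Q(\psi)=Q(\Psi)+Q(\eta)$ by \eqref{dec}. Hence $Q(\Psi)$ converges, and so does $\lambda$.

\emph{Proof of (B).} Take $T_0=\rho^{-2M}$. Integrating by parts and using \eqref{data}, we get
\[
\|y_1\|_w^2\le C\rho_1^2\big(T_0^\beta+(T_0+T)^{\beta-1}\big)\le C(\rho_1/\rho)^2(T_0+T)^{\beta-\frac1M}.
\]
Thus
\begin{equation}\label{final}
w(T)|z(T)|^2+\|A\|_w^2\le\big(C+C_\delta(\rho_1/\rho)^2\big)(T_0+T)^{\beta-\frac1M}.
\end{equation}
Since $\rho_1\le C\rho$, this is the bound on $z$. The bound on $\eta$ follows from \eqref{rough}, \eqref{data} and $\|\cR\|_+\le C|z|^2$. \qed

\section{Lower Bounds. Proofs of Theorem \ref{T2} and Corollary \ref{C}}
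We first construct action variables, in either of two cases:
\begin{enumerate}
\item[(I)] $k\cdot\epsilon\ne0$ for $0<|k|\le2M+3$;
\item[(II)] the well is spherical, and we restrict to functions invariant under $O(d-2)$ acting on $x_3,\dots,x_d$.
\end{enumerate}
In case (II) we have $n=2$. We use circular coordinates, in which rotations of the $(x_1,x_2)$ plane act by $(z_1,z_2)\mapsto(e^{is}z_1,e^{-is}z_2)$.

Fix $Q=Q(\Psi)$ and divide by the phase $\gamma$. Then $\cE$ is a Hamiltonian on a neighborhood of $0\in\C^n$ with an elliptic equilibrium. We apply the theorems of Darboux and Birkhoff with the parameter $Q$, equivariantly in case (II). They give canonical coordinates $\tilde z=z+O(|z|^2)$ in which
\[
\cE=\cE_0(Q,J_1,\dots,J_n)+O(|z|^{2M+4}),\qquad J_j=\tfrac12|\tilde z_j|^2 .
\]
In case (II) this holds because a monomial invariant under both the linear flow and the rotations is a function of $J_1$ and $J_2$. The field $W_j$ of $J_j$ rotates $\tilde z_j$, and it satisfies $|W_j|\le C|z|$ and $W_jH=O(|z|^{2M+4})$.

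Let $|k|\le M+1$ and $k\cdot\epsilon=\tau$. Expand $\cF_\tau$ in $\tilde z$ to degree $M+1$, and let $\Phi_k$ be the part on which each $W_j$ acts as $-ik_j$. Then
\begin{equation}\label{Phi}
\|\Phi_k\|=\prod_jJ_j^{|k_j|/2}\,\|g_k(Q,J_1,\dots,J_n)\|
\end{equation}
with $g_k$ smooth. In case (I) there is one $k$ for each $\tau$. In case (II), the $\Phi_k$ with the same $\tau$ have different angular momenta, so they are orthogonal.

\begin{lemma}\label{act}
In cases (I) and (II), $A^2$ is comparable to $\sum_k\|\Phi_k\|^2+|z|^{2M+3}$, and
\[
\cF_\tau=\sum_{k\cdot\epsilon=\tau}\Phi_k+O(\delta^6A),\qquad W_j\cF_\tau=-i\sum_{k\cdot\epsilon=\tau}k_j\Phi_k+O(\delta^6A).
\]
\end{lemma}
\begin{proof}
Fix a torus on which $Q$ and the $J_j$ are constant, and let $A^*$ be the maximum of $A$ on it. By \eqref{E},
\[
(W_\cE+i\tau)\cF_{\tau,j}=\delta^6\cF_{\tau,j+1}+o(1)A^*,\qquad 0\le j<r.
\]
Up to errors $o(1)A^*$, we may replace these functions by their Taylor polynomials of degree $M+1$ in $\tilde z$. To the same accuracy, $W_\cE+i\tau$ multiplies their $k$-th Fourier modes by $i(\tau-k\cdot\epsilon)$.

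It follows that the modes with $k\cdot\epsilon\ne\tau$ are $O(\delta^6A^*)$. It also follows that, for $j\ge1$, the modes of $\cF_{\tau,j}$ with $k\cdot\epsilon=\tau$ are $o(1)A^*$. This proves the two formulas with $A^*$ in place of $A$, and shows that
\[
A^2=\sum_k\|\Phi_k\|^2+|z|^{2M+3}+O(\delta^6A^{*2}).
\]
The norms $\|\Phi_k\|$ and $|\tilde z|$ are constant on the torus. Hence $A^*\le CA$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Now $\rho$ is comparable to $|z(0)|$. Given $\delta$, choose $c_0$ and $\kappa_0$ so that $C_\delta(\rho_1/\rho)^2\le\delta$. Summing \eqref{final} over dyadic intervals, we see that negligible functions satisfy
\begin{equation}\label{tail}
\int_t^\infty|\mathsf e|\le C\delta\,(T_0+t)^{-\frac1M}.
\end{equation}
In case (i), $\sum\tau\|\cF_\tau\|^2=\Gamma(z)+O(\kappa|z|^{2M+2})$. Proposition \ref{bal} for $\cE$, with \eqref{final} and \eqref{tail}, gives \eqref{law} with $C\delta$ in place of $\delta$.

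In both cases we shall find a function $u(t)\le C|z(t)|^2$ such that
\begin{equation}\label{ode}
u(0)\ge c\rho^2,\qquad \dot u\ge-C_1u_+^{M+1}+\mathsf e .
\end{equation}
In case (i), take $u=\cE+b$.

In case (ii), let $J'$ be the sum of the actions of the modes in $z'$, and $J''$ the sum of the others. Put $J=J''-(N+1)J'$. By Lemma \ref{act}, Proposition \ref{bal} applies to $J$; take $u=J+b$. There are three kinds of frequencies.
\begin{itemize}
\item If $\tau$ belongs to a minimal monomial that involves $z'$, then $c_\tau\le0$.
\item If it belongs to another minimal monomial, that monomial has degree $N+1$, and $\|\cF_\tau\|\le C|z|^{N+1}+C|z|A$.
\item Otherwise $\|\cF_\tau\|\le C|z|A$, by Remark \ref{usual}.
\end{itemize}
So $\dot u\ge-C|z|^{2N+2}+\mathsf e$. Moreover $|z|^2\le C(u_++|z'|^2)$. Remark \ref{usual} gives $|z'|^N\le CA$, so $|z'|^{2N+2}$ is negligible. This proves \eqref{ode}.

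Suppose that $u(t_0)\ge c_1s^{-1/M}$, where $s=T_0+t_0$. On $[t_0,t_0+s]$, the function $u$ can fall below $c_1s^{-1/M}$ by at most
\[
(C_1c_1^{M+1}+C\delta)\,s^{-1/M},
\]
by \eqref{ode} and \eqref{tail}. Choose $c_1$ small and then $\delta$ small. We get $u\ge c_1(2s)^{-1/M}$ on this interval. Induction, starting from $t_0=0$, proves \eqref{low}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
If $B_0(\lambda_0)\ne0$, apply Remark \ref{sph} and Theorems \ref{T1} and \ref{T2}.

Suppose $B_0(\lambda_0)=0$, and take $M=N$. Start with $\eta(0)=0$, $\lambda(0)=\lambda_0$ and the circular motion $z(0)=\rho(1,i,0,\dots,0)/\sqrt2$. Then $\kappa\le C\rho$. Let $J$ be either $\cE$ or an angular momentum
\[
J_{jk}=\tfrac12\big(i(x_j\partial_k-x_k\partial_j)\Psi,\Psi\big)=\pm\mathrm{Im}(\bar z_jz_k)+O(|z|^3).
\]
The field $W$ of $J_{jk}$ is the generator of a rotation, so $WH=0$ in all cases. By \eqref{B} and \eqref{E},
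\[
\|\cR\|_++\|W\cR\|_+\le C\big(\rho^{N-1}|z\cdot z|+\rho^{N+2}\big).
\]
Let $\Lambda(t)$ be the sum of the total variations of these functions $J$ on $[0,t]$. Since
\[
|z\cdot z|^2=|z|^4-4\sum_{j<k}(\mathrm{Im}\,\bar z_jz_k)^2
\]
vanishes at $t=0$, we have $|z\cdot z|^2\le C\rho^2(\Lambda+\rho^3)$. Now \eqref{J} and \eqref{rough}, with $y_0=0$, give
\[
\Lambda(t)\le C\rho^{2N}\int_0^t(\Lambda+\rho^3).
\]
By Gronwall's inequality, $\Lambda\le\rho^{5/2}$, and hence $|z|\ge\rho/2$, up to the time $c\rho^{-2N}\log(1/\rho)$. For small $\rho$ this contradicts \eqref{rate}.
\end{proof}

\section{Necessity. Proof of Theorem \ref{T3}}
Theorem \ref{T1} shows that (b) implies (a). Assume (a). Put $\Lambda=\max(10,100/s)$, fix $M\ge3\Lambda^n$, and suppose that (FGR$_M$) fails. Then there are points $p_0$, arbitrarily close to $(\lambda_0,0)$, with
\[
\rho:=|z|>0,\qquad \sum_\tau\|\cF_\tau(p_0)\|\le\rho^{M+1}.
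\]
In a spherical well we rotate $z$ into the plane $\C^2$ and work in case (II). Otherwise we are in case (I). By Lemma \ref{act}, $A(p_0)\le C\rho^{M+1}$.

The solution starting at $\Psi(p_0)$ need not radiate slowly for long, because radiation with $k_j<0$ makes the action $J_j$ grow. We shall prevent this growth by means of an incoming wave.

\subsection{Large and small actions}
The largest action at $p_0$ exceeds $\rho^3$. So one of the intervals $(\rho^{3\Lambda^{l+1}},\rho^{3\Lambda^l}]$, $0\le l<n$, contains no action. Write this interval as $(\mu_1,\mu]$, so that $\mu_1=\mu^\Lambda\ge\rho^{M+1}$. Call $j$ \emph{small} if $J_j(p_0)\le\mu_1$ and \emph{large} otherwise.

Fix rationally independent numbers $\alpha_j>0$, and put
\[
J=\sum_{j\ \rm small}\alpha_jJ_j,\qquad c_k=\sum_{j\ \rm small}\alpha_jk_j .
\]
Then $c_k=0$ exactly when $k_j=0$ for all small $j$.

Let $\Pi$ be the symplectic projection onto the complement of the tangent space at $p_0$. For $\|u_0\|_{H^1}\le\mu_1^{2/5}$, solve \eqref{NLS} with $\psi_0=\Psi(p_0)+\Pi u_0$. Let $T_1=\mu_1^{-1/100}$, and let $T\le T_1$ be maximal subject to
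\[
I:=\int_0^TA^2\,dt\le\mu_1^{9/10}.
\]
By \eqref{rough} and H\"older's inequality, $\int_0^TD^2\le C\mu_1^{4/5}$. By \eqref{J} and Lemma \ref{act}, the derivatives of $Q(\Psi)$ and of the actions are $O(D^2)$. So these quantities vary by $O(\mu_1^{4/5})$, which is much less than $\mu$. In particular, $|z|$ is comparable to $\rho$ on $[0,T]$. Hence $A>0$ there, and $T$ depends continuously on $u_0$.

If $c_k=0$, then by \eqref{Phi} the norm $\|\Phi_k\|$ is a Lipschitz function of $Q$ and the actions in this region, with constant $C\mu^{-1/2}$. It therefore stays below $C\mu_1^{3/4}$, and
\begin{equation}\label{large}
\int_0^T\Big(\sum_{c_k=0}\|\Phi_k\|^2+|z|^{2M+3}\Big)dt\le C\mu_1 .
\end{equation}

\subsection{The incoming wave}
Put $\cR^-=\sum_{c_k<0}\sG_{k\cdot\epsilon}\Phi_k$. With the functions $p(t)$ and $a(t)$ of the above solution, solve backwards in time
\begin{equation}\label{back}
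\dot u=(LP_c+P_d-ia)u-i\cR^-,\qquad u(T)=0 .
\end{equation}
Complex conjugation reverses time, so Lemma \ref{prop} applies to this problem. It gives $\int_0^T\|u\|_-^2\le CI$. Viewing \eqref{back} as a free equation with sources, as in the proof of Theorem \ref{T1}(A), we get $\|u(t)\|_2^2\le CI$.

Next, the time derivative of $(\cK u,u)$ is $O(\|u\|_2^2+A^2)$, and that of $\|xu\|_2$ is $O(\|u\|_{H^1}+\|\cR^-\|_+)$. Hence
\begin{equation}\label{size}
\|u(0)\|_{H^1}^2\le CT_1I\le\mu_1^{4/5},\qquad \|u(0)\|_\Sigma\le\mu_1^{1/4}.
\end{equation}
For fixed $T_1$, the functions $u(0)$ lie in a bounded subset of $\cS$. So $u_0\mapsto u(0)$ is a continuous, compact map of our ball into itself. By Schauder's theorem it has a fixed point. From now on we consider the corresponding solution, for which $\eta(0)=\Pi u(0)$.

\subsection{The balance law for this solution}
We repeat Section \ref{Srad} with $w=1$. Since $\int y_0^2\le CI$, \eqref{super} gives $\int_0^TD^{2+\theta}=o(1)I$. The $\Phi_k$ satisfy
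\[
\|(\partial_t+ik\cdot\epsilon)\Phi_k\|\le\delta^6A+CD^{1+\theta}.
\]
Also $\frac d{dt}P_du=P_du-aP_diu$ and $P_du(T)=0$. Hence $P_du$ is $O(\kappa I^{1/2})$, both uniformly and in $L^2_t$, and $(1-\Pi)u(0)$ is $O(\kappa I^{1/2})$ in $\cS$.

The difference $\eta-u$ solves \eqref{eta2} with the source $\cR-\cR^-$, the additional term $-2P_du$, and the datum $(\Pi-1)u(0)$. By Lemma \ref{act},
\[
\cR-\cR^-=\sum_{c_k\ge0}\sG_{k\cdot\epsilon}\Phi_k+O(\delta A)\quad\text{in }\|\cdot\|_\sharp.
\]
We apply the proof of Proposition \ref{fine} to $\eta-u$, and its time reversal to $u$. This gives $\eta=\eta^\infty+\zeta_1+\zeta_2$, with $\zeta_2$ as before and
\[
\eta^\infty=\sum_{c_k\ge0}\sW_{k\cdot\epsilon}\Phi_k+\sum_{c_k<0}\sW^-_{k\cdot\epsilon}\Phi_k,\qquad
\sW_\tau^-g=\int_0^\infty e^{-sL}i\sG_\tau(e^{-i\tau s}g)\,ds .
\]
The last term of \eqref{adia} now occurs at both ends of $[0,T]$, and it has norm at most $C\delta^{-2}(A(0)+A(T))$ in $L^2_t$. By \eqref{dF}, $A(T)^2\le A(0)^2+C\delta^6I$. Therefore
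\[
\int_0^T\|\zeta_1\|_*^2\,dt\le C\delta^2I+C_\delta A(0)^2 .
\]

It remains to average the main term of \eqref{J2}. Since $e^{sL}$ is symplectic, $(e^{-sL}iF,F')=-(F,e^{sL}iF')$. So the phase mean of $(\sW^-_\tau g,\sG_\tau(-ig))$ equals that of $(\sG_\tau g,\sW_\tau(-ig))$. Replacing $g$ by $ig$ and using Lemma \ref{flux}, we find that this mean is $-\|g\|^2$. Thus an incoming wave reverses the sign of the flux.

In case (II) there are also terms with $k\ne k'$ and equal frequencies. Their means vanish, because they are invariant under rotations, which act on $\Phi_k$ and $\Phi_{k'}$ by different phases. The proof of Proposition \ref{bal} now gives
\[
\big[J+b\big]_0^T=-\sum_k|c_k|\int_0^T\|\Phi_k\|^2dt+O(\delta I)+O_\delta(A(0)^2),\qquad b=O(A^2).
\]

Here $J(T)\ge0$, $J(0)\le C\mu_1$ and $A(0)\le C\mu_1$. Combining this with \eqref{large} and Lemma \ref{act}, we obtain $I\le C\mu_1+C\delta I$. Fix $\delta$ small. Then $I\le C\mu_1<\mu_1^{9/10}$, so that $T=T_1$.

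We have constructed a solution with $|z(T_1)|\ge c\rho$. By \eqref{size}, its datum tends to $\phi$ in $\Sigma$ as $p_0\to(\lambda_0,0)$. But (a) gives
\[
|z(T_1)|\le C\mu_1^{s/100}\le C\rho^3.
\]
This is a contradiction for small $\rho$. Hence (FGR$_M$) holds. \qed

\end{document}
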